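\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\tH}{\widetilde H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE The sharp decay condition in the fractional Calder\'on problem with quasilocal perturbations}
\vspace{8mm}

\textbf{Abstract}
\end{center}

We determine how fast a quasilocal perturbation of the fractional Laplacian must decay in order to be recoverable from exterior DN data. The condition is necessary and sufficient, and it applies to arbitrary open measurement sets and all non-integer orders. If the measurement sets contain cones, the threshold is superpolynomial decay, whereas Covi's uniqueness theorem requires more than doubly exponential decay. Below this threshold the data determine finitely many moments of the Green operator, and nothing else about the interior. We also find the optimal interior modulus of continuity in terms of the decay function.

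\noindent\hrulefill

\section{Introduction}

Fix $n\geq1$, $s\in(0,\infty)\setminus\mathbb Z$ and a non-empty bounded open set $\Omega\subset\R^n$, and write $\Omega_e:=\R^n\setminus\overline\Omega$. This article concerns the recovery of the nonlocal operator $\Psi$ in the problem
\begin{equation}\label{direct}
\fl u+\Psi u=0\ \text{ in }\Omega,\qquad u=f\ \text{ in }\Omega_e .
\end{equation}
We fix $t\in[0,s]$ and take $\Psi\in B(H^t,H^{-t})$, so that $t=0$ gives the bounded operators on $L^2(\R^n)$ and $t=s$ gives the largest class. Following Covi \cite{C22}, we call $\Psi$ \emph{quasilocal} with \emph{decay function} $\mu:(0,\infty)\to[0,\infty)$ if $\mu(r)\to0$ as $r\to\infty$ and
\[
|\ip{\Psi u}{v}|\leq\mu(r)\|u\|_{H^t}\|v\|_{H^t}\qquad\text{whenever }\dist(\spt u,\spt v)>r .
\]
We call $\Psi$ \emph{admissible} if \eqref{direct} is well-posed, meaning that the operator $A_\Psi:\tH^s(\Omega)\to H^{-s}(\Omega)$ induced by $\fl+\Psi$ is invertible. Its inverse is the Green operator $G_\Psi$. An admissible perturbation has a Dirichlet-to-Neumann (DN) map $\Lambda_\Psi$. Given open sets $W_1,W_2\subset\Omega_e$, we ask what follows from
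\begin{equation}\label{data}
\Lambda_{\Psi_1}f|_{W_2}=\Lambda_{\Psi_2}f|_{W_2}\qquad\text{for all }f\in C_c^\infty(W_1).
\end{equation}

By \cite[Theorem 1.3]{C22}, \eqref{data} implies $A_{\Psi_1}=A_{\Psi_2}$ if $s<1$, the perturbations are bounded on $L^2$, the three sets are smooth, $W_1$ and $W_2$ are unbounded with
\begin{equation}\label{sep}
|x_1-x_2|\geq\max_{j=1,2}\dist(x_j,\Omega)\qquad\text{for all }x_1\in W_1,\ x_2\in W_2,
\end{equation}
and $\mu$ satisfies a decay condition. For any choice of the sets, that condition forces $\mu(r)=O(\exp(-e^{br}))$ for all $b>0$. It therefore excludes even convolution with a Gaussian.

The correct condition compares $\mu$ with the tail of the kernel of $\fl$ on the measurement sets. For an open set $W\subset\Omega_e$ let
\[
W(r):=\{x\in W:\dist(x,\Omega)>r\},\qquad \tau_W(r):=\big\|\langle x\rangle^{-n-2s}\big\|_{H^{-t}(W(r))}.
\]
We say that $\mu$ is \emph{negligible on $W$} if $W$ is unbounded and
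\begin{equation}\label{negl}
\liminf_{r\to\infty}\frac{\mu(r)}{\tau_W(r+a)^N}=0\qquad\text{for all }N\in\mathbb N,\ a\geq0 .
\end{equation}

\begin{The}\label{T1}
Let $W_1,W_2\subset\Omega_e$ be open, and let $\Psi_1,\Psi_2$ be admissible with a decay function which is negligible on $W_1$ and on $W_2$. Then \eqref{data} holds if and only if
\[
\Psi_1=\Psi_2\quad\text{in }B\big(\tH^s(\Omega\cup W_1),H^{-s}(\Omega\cup W_2)\big).
\]
If \eqref{sep} holds, it is enough to assume \eqref{negl} for $a=0$.
\end{The}

This contains \cite[Theorem 1.3]{C22} (see Remark \ref{compare}), and it also recovers every exterior part of $\Psi$ which enters the data. To state the converse, let $\mathcal Q(\mu)$ be the set of admissible perturbations having a decay function which equals $C\mu(r-a)$ for large $r$, for some $C,a\geq0$. Note that \eqref{negl}, like the condition in \cite{C22}, does not distinguish $\mu$ from its positive powers.

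\begin{The}\label{T2}
Let $W_1,W_2\subset\Omega_e$ be arbitrary open sets, and let $\mu\geq0$ tend to $0$ at infinity. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ is negligible on $W_1$ and on $W_2$.
\item[(ii)] For every $\theta>0$ and all $\Psi_1,\Psi_2\in\mathcal Q(\mu^\theta)$, \eqref{data} implies $A_{\Psi_1}=A_{\Psi_2}$.
\end{enumerate}
If (i) fails, there is a counterexample to (ii) in which $\Psi_2=0$ and $\Psi_1$ has rank one and arbitrarily small norm.
\end{The}

Call $\mu$ \emph{rapidly decreasing} if $\mu(r)=O(r^{-N})$ for all $N$.

\begin{Cor}\label{rapid}
Let $t=0$. The equality \eqref{data} implies $A_{\Psi_1}=A_{\Psi_2}$ for all admissible perturbations with rapidly decreasing decay functions if and only if
\[
\int_{W_1}|x|^N\,dx=\int_{W_2}|x|^N\,dx=\infty\qquad\text{for some }N\in\mathbb N .
\]
\end{Cor}

For polynomial decay, uniqueness fails even with full data, and we can say exactly what remains of it. Call $W$ \emph{conic at infinity} if it contains $\Gamma\setminus B_R$ for some non-empty open cone $\Gamma$ and some $R>0$. With $\inf\emptyset=\infty$, set
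\[
m(\mu):=\inf\Big\{k\in\mathbb N_0:\ \liminf_{r\to\infty}r^{k+2s+n/2}\mu(r)>0\Big\}.
\]

\begin{The}\label{T3}
Let $m=m(\mu)$ and $\Psi_1\in\mathcal Q(\mu)$.
\begin{enumerate}
\item[(i)] If $W_1,W_2$ are conic at infinity and $\Psi_2\in\mathcal Q(\mu)$ satisfies \eqref{data}, then $A=A_{\Psi_2}$ satisfies
\begin{equation}\label{moments}
\ip{x^\beta}{A^{-1}x^\alpha}=\ip{x^\beta}{G_{\Psi_1}x^\alpha}\qquad\text{for all }|\alpha|,|\beta|<m .
\end{equation}
\item[(ii)] Let $t=s$ and $m<\infty$. For every isomorphism $A:\tH^s(\Omega)\to H^{-s}(\Omega)$ satisfying \eqref{moments} there is $\Psi_2\in\mathcal Q(\mu)$ with $A_{\Psi_2}=A$ and $\Lambda_{\Psi_2}=\Lambda_{\Psi_1}$.
\end{enumerate}
\end{The}

Our last theorem quantifies the passage between the two regimes. For $0<\epsilon<1$ let
\[
\kappa_\mu(\epsilon):=\min\{k\in\mathbb N:\ r^{-k}\leq\epsilon+\mu(r)\text{ for all }r\geq2\},\qquad \mathbb N=\{1,2,\dots\}.
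\]

\begin{The}\label{T4}
Let $t=0$, let $W_1,W_2\subset\Omega_e$ be open and conic at infinity, and let $\Omega'\Subset\Omega$ be open and non-empty. Let $\mu>0$ be non-increasing with limit $0$, and let $M>\|G_0\|$. Denote by $\omega(\epsilon)$ the supremum of $\|\Psi_1-\Psi_2\|_{B(\tH^s(\Omega'),H^{-s}(\Omega'))}$ over all admissible $\Psi_1,\Psi_2$ with decay function $\mu$ such that
\begin{equation}\label{apriori}
\|\Psi_j\|_{B(L^2,L^2)}\leq M,\qquad\|G_{\Psi_j}\|\leq M,\qquad\|\Lambda_{\Psi_1}-\Lambda_{\Psi_2}\|_{B(\tH^s(W_1),H^{-s}(W_2))}\leq\epsilon .
\end{equation}
There are $c,C>0$ such that
\[
c\,\kappa_\mu(\epsilon)^{-s}\leq\omega(\epsilon)\leq C\,\kappa_\mu(\epsilon)^{-s}\qquad\text{for all }0<\epsilon<1 .
\]
\end{The}

For instance, as $\epsilon\to0$ the optimal modulus is comparable to $(|\log\epsilon|/\log|\log\epsilon|)^{-s}$ if $\mu(r)=e^{-r^\sigma}$ with $\sigma>0$, and to $|\log\epsilon|^{-s/2}$ if $\mu(r)=e^{-\log^2(1+r)}$. The estimate is an interior one. We do not address stability up to $\partial\Omega$.

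The proofs rest on the analyticity at infinity of $|x|^{n+2s}\fl u$ for compactly supported $u$. It gives a lower bound for $\fl u$ on arbitrary distant open sets, and hence a unique continuation property (UCP). Theorem \ref{T1} follows by applying the UCP first to a difference of solutions and then to a difference of adjoint Green potentials. In contrast with \cite{C22}, no quantitative Runge approximation is needed. The negative parts of the theorems come from a gauge invariance of the DN map.

\subsection{Connection to the earlier literature}

Ghosh, Salo and Uhlmann \cite{GSU} introduced the fractional Calder\'on problem and solved it for bounded potentials. Rough potentials, higher orders and general local perturbations were treated in \cite{RS20,CMR,CMRU}, and a class of nonlocal perturbations in \cite{BGU}. For potentials, logarithmic stability and exponential instability are due to R\"uland and Salo \cite{RS20,RS18}. Unknown exterior coefficients can also destroy uniqueness in the fractional conductivity problem \cite{RZ}. The decay thresholds of Lin and Liu \cite{LL} concern a different question, namely the decay of the functions in the entanglement principle.

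The closest work is \cite{C22}, and we know of no later weakening of its decay assumption. Its Remarks 4.3 and 6.2 raise the questions of higher orders and of the need for \eqref{sep}. They are answered by Theorem \ref{ucp} and by Example 3 below.

Several of our tools have a history. Reading off moments from the expansion of a Riesz kernel at infinity goes back to Riesz \cite{Ri}; see also \cite[Section 4]{GSU}, and \cite{GR} for moments in quantitative unique continuation. Recovering the solution before the coefficient is the strategy of \cite{GRSU}. Lin \cite{Lin} uses the block form \eqref{schur} of the DN map and a far-field limit to recover stable kernels. The eigenvalue computation in Lemma \ref{inv} is classical and is an instance of the expansion of Faraut and Kor\'anyi \cite{FK}. The linear algebra behind Theorem \ref{T3}(ii) is a variant of Witt's extension theorem.

\subsection{Organization of the article}

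Section \ref{sec:pre} sets up the expansion at infinity, and Section \ref{sec:DN} describes the DN map and its gauge. Unique continuation is proved in Section \ref{sec:ucp}, and the estimates needed for stability in Section \ref{sec:quant}. Section \ref{sec:proofs} proves the results stated above. Section \ref{sec:ex} gives three examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Sobolev spaces and the fractional Laplacian}

Functions are real valued, $H^\sigma=H^\sigma(\R^n)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For $U$ open and $\sigma\geq0$, $\tH^\sigma(U)$ is the closure of $C_c^\infty(U)$ in $H^\sigma$. Its dual is $H^{-\sigma}(U)$, with
\[
\|F\|_{H^{-\sigma}(U)}=\sup\{|\ip Fv|:v\in C_c^\infty(U),\ \|v\|_{H^\sigma}\leq1\}.
\]
Restrictions to $\Omega$ are not indicated in the notation. The Leibniz rule and interpolation give
\begin{equation}\label{mult}
\|bv\|_{H^t}\leq C\|b\|_{C^{\lceil t\rceil}}\|v\|_{H^t}.
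\end{equation}
The operator $\fl:H^s\to H^{-s}$ is the Fourier multiplier with symbol $|\xi|^{2s}$. Put $\lambda:=n/2+s$. Since $s\notin\mathbb Z$, there is $c_{n,s}\neq0$ such that, for compactly supported $u\in L^2$,
\begin{equation}\label{kernel}
\fl u(x)=c_{n,s}\int|x-y|^{-2\lambda}u(y)\,dy,\qquad x\notin\spt u .
\end{equation}

\subsection{The expansion at infinity}

Let $x^*:=x/|x|^2$. Then $|x-y|^{-2\lambda}=|x|^{-2\lambda}\Phi(x^*,y)$, where
\[
\Phi(z,y):=\big(1-2z\cdot y+(z\cdot z)|y|^2\big)^{-\lambda}=\sum_\beta z^\beta p_\beta(y)
\]
and $p_\beta$ is a homogeneous polynomial of degree $|\beta|$. The function $\Phi$ is holomorphic in $z\in\mathbb C^n$ and uniformly bounded for $|z||y|\leq1/3$. Cauchy's estimates give
\begin{equation}\label{cauchy}
\|p_\beta\|_{L^\infty(\Omega)}\leq C^{1+|\beta|},\qquad\Big|\sum_{|\beta|=d}z^\beta p_\beta(y)\Big|\leq C(3|z||y|)^d .
\end{equation}
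If $u\in L^2$ is supported in $\overline B_\rho$, then for $|x|\geq6\rho$
\begin{equation}\label{expansion}
\fl u(x)=c_{n,s}|x|^{-2\lambda}h_u(x^*),\qquad h_u(z):=\sum_\beta z^\beta\ip{p_\beta}u ,
\end{equation}
and $h_u$ is analytic for $|z|<1/(3\rho)$. If the moments $\ip{y^\alpha}u$ of order $|\alpha|<k$ vanish, then
\begin{equation}\label{tail}
|\fl u(x)|\leq C(n,s)\,\|u\|_{L^1}|x|^{-2\lambda}(3\rho/|x|)^k,\qquad|x|\geq6\rho .
\end{equation}

\begin{Lem}\label{inv}
For every $\alpha$ one has $y^\alpha=\sum_{|\beta|=|\alpha|}b_{\alpha\beta}\,p_\beta(y)$ with $|b_{\alpha\beta}|\leq2^{|\alpha|}$. Consequently, if $u\neq0$, the order of vanishing of $h_u$ at $0$ is finite and equals the lowest order of a non-zero moment of $u$.
\end{Lem}

\begin{proof}
Let $d=|\alpha|$. On homogeneous polynomials $q=\sum_{|\beta|=d}q_\beta y^\beta$ define
\[
Tq:=q(\partial_z)\Phi(z,\cdot)|_{z=0}=\sum\beta!\,q_\beta\,p_\beta,\qquad\|q\|^2:=\sum\beta!\,q_\beta^2 .
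\]
This space is the direct sum of the spaces $|y|^{2j}\mathcal H_l$ with $2j+l=d$, where $\mathcal H_l$ consists of the homogeneous harmonic polynomials of degree $l$. The sum is orthogonal, because the self-adjoint operator $|y|^2\Delta$ acts on the summands by the distinct scalars $2j(2d-2j+n-2)$.

Let $Y\in\mathcal H_l$. With $(\cdot)_j$ the rising factorial, we have
\[
\Delta^j|w|^{-2\lambda}=4^j(\lambda)_j(s+1)_j|w|^{-2\lambda-2j},\qquad Y(\partial)F(|w|^2)=2^lY(w)F^{(l)}(|w|^2),
\]
the second identity being Hobson's formula. Since $\Phi(z,y)=|y|^{-2\lambda}|z-y^*|^{-2\lambda}$, evaluating at $w=-y^*$ gives
\[
T(|y|^{2j}Y)=2^d(\lambda)_{j+l}(s+1)_j\,|y|^{2j}Y .
\]
As $\lambda>1/2$, we have $(\lambda)_i\geq2^{-i}i!$, so the eigenvalue is at least $(j+l)!\,j!\geq2^{-d}d!$. Thus $T$ is invertible, and $q=T^{-1}y^\alpha$ satisfies $|\beta!\,q_\beta|\leq\sqrt{\beta!}\,\|q\|\leq2^d\sqrt{\alpha!\beta!}/d!\leq2^d$. The last claim follows because a non-zero compactly supported function has a non-zero moment.
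\end{proof}

\section{Well-posedness, DN maps \& gauge invariance}\label{sec:DN}

Write $L_\Psi:=\fl+\Psi$. The perturbation $\Psi=0$ is admissible by the Poincar\'e inequality $\|u\|_{L^2}\leq C\|(-\Delta)^{s/2}u\|_{L^2}$ on $\tH^s(\Omega)$, see \cite{CMR}. If $\Psi$ lies in the closure of $B(L^2,L^2)$ in $B(H^s,H^{-s})$, then $A_\Psi-A_0$ is compact. Such a $\Psi$ is therefore admissible whenever $0$ is not a Dirichlet eigenvalue, which is the standing assumption of \cite{C22}.

For admissible $\Psi$ and $f\in H^s$, the unique solution of \eqref{direct} in $f+\tH^s(\Omega)$ is $P_\Psi f:=f-G_\Psi L_\Psi f$. The DN map is given by
\begin{equation}\label{schur}
\ip{\Lambda_\Psi f}g:=\ip{L_\Psi P_\Psi f}g=\ip{L_\Psi f}g-\ip{L_\Psi^*g}{G_\Psi L_\Psi f},\qquad f,g\in H^s,
\end{equation}
and depends only on the classes of $f$ and $g$ modulo $\tH^s(\Omega)$. The adjoint $\Psi^*$ is admissible, has the same decay functions as $\Psi$, and satisfies $G_{\Psi^*}=G_\Psi^*$ and $\Lambda_{\Psi^*}=\Lambda_\Psi^*$. For two perturbations $\Psi_1,\Psi_2$ we abbreviate the associated operators to $L_j,A_j,G_j,P_j,\Lambda_j$. They satisfy
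\begin{equation}\label{resolvent}
G_1-G_2=G_1(\Psi_2-\Psi_1)G_2 .
\end{equation}

\begin{Lem}[Gauge invariance]\label{gauge}
Let $\Psi_1$ be admissible, and let $K_1,K_2:H^s\to\tH^s(\Omega)$ be bounded operators such that each $I+K_j$ is invertible on $\tH^s(\Omega)$. Define $\Psi_2\in B(H^s,H^{-s})$ by $L_2=(I+K_2)^*L_1(I+K_1)$. Then $\Psi_2$ is admissible and $\Lambda_2=\Lambda_1$.
\end{Lem}

\begin{proof}
The operator $A_2$ is a product of three isomorphisms. Given $f\in H^s$, let $u=(I+K_1)P_2f\in f+\tH^s(\Omega)$. Then $L_1u$ annihilates $(I+K_2)\tH^s(\Omega)=\tH^s(\Omega)$, so $u=P_1f$. Hence $\ip{\Lambda_2f}g=\ip{L_1P_1f}{g+K_2g}=\ip{\Lambda_1f}g$.
\end{proof}

\section{The UCP and the Runge approximation property}\label{sec:ucp}

We begin with an inequality of Remez type. Its constants do not depend on the set $E$.

\begin{Pro}\label{remez}
Let $0\neq u\in\tH^s(\Omega)$ and $w:=\langle x\rangle^{-n-2s}$. There are $R,C>0$ and $N\in\mathbb N$ such that for every open set $E\subset\{|x|>R\}$
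\[
C^{-1}\|w\|_{H^{-t}(E)}^N\leq\|\fl u\|_{H^{-t}(E)}\leq C\|w\|_{H^{-t}(E)} .
\]
\end{Pro}

\begin{proof}
By \eqref{expansion}, for large $R$ we have $\fl u=wb$ in $\{|x|>R\}$, where $b(x)=h(x^*)$ and $h(z)=c_{n,s}(1+|z|^2)^\lambda h_u(z)$. Using a cutoff, extend $b$ to a smooth function on $\R^n$ which is bounded together with all its derivatives. The upper bound follows from \eqref{mult}.

By Lemma \ref{inv} the analytic germ $h$ is not zero. The Weierstrass preparation theorem shows that, after a rotation, $h$ is near $0$ a non-vanishing function times a monic polynomial in $z_1$ of some degree $d\geq0$. Choose $\alpha\in(0,1)$ with $2\alpha d<1$. Factoring the polynomial and using H\"older's inequality in $z_1$, we see that $|h|^{-2\alpha}$ is integrable near $0$. After enlarging $R$,
\begin{equation}\label{negpower}
\int_{|x|>R}w^2|b|^{-2\alpha}\,dx\leq\int_{|z|<1/R}|z|^{4s}|h(z)|^{-2\alpha}\,dz<\infty .
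\end{equation}
Let $v\in C_c^\infty(E)$ with $\|v\|_{H^t}\leq1$, and let $0<\delta\leq1$. Then
\[
\ip wv=\Big\langle\fl u,\frac{b}{b^2+\delta^2}\,v\Big\rangle+\int\frac{\delta^2}{b^2+\delta^2}\,wv\,dx .
\]
With $l=\lceil t\rceil$, the $C^l$ norm of $b/(b^2+\delta^2)$ is at most $C\delta^{-1-l}$. Also $\delta^2/(b^2+\delta^2)\leq\delta^\alpha|b|^{-\alpha}$. Thus \eqref{mult}, \eqref{negpower} and the Cauchy--Schwarz inequality give
\[
\|w\|_{H^{-t}(E)}\leq C_1\delta^{-1-l}\|\fl u\|_{H^{-t}(E)}+C_1\delta^\alpha,
\]
where we may take $C_1\geq\|w\|_{L^2}$. For $E\neq\emptyset$ choose $\delta^\alpha=\|w\|_{H^{-t}(E)}/(2C_1)\in(0,1)$ and absorb the last term. This proves the lower bound for any $N\geq1+(1+l)/\alpha$.
\end{proof}

\begin{The}[UCP and Runge approximation]\label{ucp}
Let $W\subset\Omega_e$ be open and unbounded, and suppose that \eqref{negl} holds for one value $a\geq0$ and all $N$. If $u\in\tH^s(\Omega)$ satisfies
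\begin{equation}\label{small}
\|\fl u\|_{H^{-t}(W(r+a))}=O(\mu(r))\qquad\text{as }r\to\infty,
\end{equation}
then $u=0$. In particular, if $\Psi$ has decay function $\mu$, then $u\in\tH^s(\Omega)$ and $L_\Psi u|_W=0$ imply $u=0$. If $\Psi$ is also admissible, then $\{P_\Psi f-f:f\in C_c^\infty(W)\}$ is dense in $\tH^s(\Omega)$.
\end{The}

\begin{proof}
If $u\neq0$, Proposition \ref{remez} and \eqref{small} give $\tau_W(r+a)^N=O(\mu(r))$, contrary to \eqref{negl}. If $L_\Psi u|_W=0$, then $\fl u=-\Psi u$ in $W$, and quasilocality gives \eqref{small}. Finally, if $F\in H^{-s}(\Omega)$ annihilates all the functions $P_\Psi f-f=-G_\Psi L_\Psi f$, then $L_{\Psi^*}G_\Psi^*F|_W=0$. Hence $G_\Psi^*F=0$ and $F=0$.
\end{proof}

On cones the exact rate is available.

\begin{Lem}\label{cone}
Let $W$ be conic at infinity. If $u\in\tH^s(\Omega)$ satisfies \eqref{small} for some $a\geq0$, then all moments of $u$ of order less than $m(\mu)$ vanish.
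\end{Lem}

\begin{proof}
Let $u\neq0$, and let $k$ be the lowest order of a non-zero moment. By Lemma \ref{inv}, $h_u=q+O(|z|^{k+1})$ for a homogeneous polynomial $q\neq0$ of degree $k$. Choose $v\in C_c^\infty(\Gamma\setminus\overline B_2)$ with $c_{n,s}\int|x|^{-2\lambda}q(x^*)v(x)\,dx=1$. For large $r$ the function $v_r=v(\cdot/r)$ is supported in $W(r+a)$, and
\[
\|v_r\|_{H^t}\leq Cr^{n/2},\qquad\ip{\fl u}{v_r}=r^{-k-2s}(1+o(1)).
\]
So $r^{-k-2s-n/2}=O(\mu(r))$, which implies $k\geq m(\mu)$.
\end{proof}

\section{Quantitative estimates}\label{sec:quant}

In this section we work in the setting of Theorem \ref{T4}. Constants may depend on $n,s,\Omega,\Omega',W_1,W_2$ and $M$. We first show that the data control the Green operator up to frequencies of size $\kappa_\mu(\epsilon)$.

\begin{Pro}\label{lowfreq}
There are $k_0,c_1,c,C>0$ with the following property. Let $\Psi_1,\Psi_2$ be admissible with decay function $\mu$, assume \eqref{apriori}, and let $k:=\kappa_\mu(\epsilon)\geq k_0$. If the Fourier transforms of $F,F'\in L^2$ are supported in $B_{c_1k}$, then
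\[
|\ip{F'}{(G_1-G_2)F}|\leq Ce^{-ck}\|F\|_{L^2}\|F'\|_{L^2}.
\]
\end{Pro}

\begin{proof}
\textbf{Step 1.} Let $G=G_1-G_2$ and
\[
h(z,z'):=\ip{\Phi(z',\cdot)}{G\Phi(z,\cdot)}=\sum h_{\beta\beta'}z^\beta z'^{\beta'},\qquad h_{\beta\beta'}=\ip{p_{\beta'}}{Gp_\beta}.
\]
By \eqref{cauchy},
\begin{equation}\label{trivial}
|h_{\beta\beta'}|\leq C^{1+|\beta|+|\beta'|},
\end{equation}
so $h$ is uniformly Lipschitz in a fixed neighbourhood of $0$.

By the minimality of $k$ there is $r\geq2$ with $\epsilon+\mu(r)<r^{1-k}$. Let $\Gamma_j$ be the cone associated with $W_j$. Fix disjoint closed balls $D_j'\subset\Gamma_j\setminus\{0\}$, and let $D_j$ be the concentric balls of half the radius. Put $R=br$, where $b$ is a large constant to be fixed in Step 2. Then $RD_j'\subset W_j$, and the mutual distances of $RD_1'$, $RD_2'$ and $\overline\Omega$ exceed $r$.

Let $f,g$ be test functions supported in $RD_1'$ and $RD_2'$ respectively. In \eqref{schur}, each term containing $\Psi_jf$ or $\Psi_j^*g$ is bounded by $C\mu(r)\|f\|_{H^s}\|g\|_{H^s}$. Subtracting the two DN maps and using \eqref{kernel}, we get
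\[
\Big|\iint f(x)g(x')|x|^{-2\lambda}|x'|^{-2\lambda}h(x^*,x'^*)\,dx\,dx'\Big|\leq Cr^{1-k}\|f\|_{H^s}\|g\|_{H^s}.
\]
Take for $f,g$ non-negative mollifiers of radius $\delta\leq1$, centred at arbitrary points of $RD_1$ and $RD_2$. Their $H^s$ norms are $O(\delta^{-n/2-s})$. With $D:=D_1^*\times D_2^*$, the Lipschitz bound yields
\[
\sup_{\zeta\in D}|h(\zeta/R)|\leq C\big(\delta+R^{4\lambda}r^{1-k}\delta^{-n-2s}\big).
\]
Let $c_0=1/(2n+4s+2)$ and $\delta=r^{-c_0k}$. For $k\geq8\lambda+2$ the right-hand side is at most $C_br^{-c_0k}$.

\medskip\noindent\textbf{Step 2.} Each coefficient of a polynomial of degree at most $d$ on $\R^{2n}$ is bounded by $C_1^d$ times its supremum on $D$. Indeed, $D$ contains a cube, and one applies in each variable the corresponding bound on an interval, which follows from Bernstein's growth inequality and Cauchy's estimates.

By \eqref{trivial}, for large $b$ the Taylor polynomial of $h(\cdot/R)$ of degree $d\geq1$ approximates this function on $D$ with error at most $(C_2/R)^d$. The constants $C_1,C_2\geq1$ do not depend on $b$. Hence
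\[
|h_{\beta\beta'}|\leq(C_1R^{1/2})^d\big(C_br^{-c_0k}+(C_2/R)^d\big)\qquad\text{if }|\beta|+|\beta'|\leq d/2 .
\]
Now fix $b$ so large that also $b\geq(2C_1C_2)^2$. Since $r\geq2$, we have $2C_1R^{1/2}\leq r^{C_3}$ for a constant $C_3$. For $d=\lfloor c_0k/C_3\rfloor$, which is positive if $k_0$ is large, the last bound is at most $C2^{-d}$. For the remaining indices we use \eqref{trivial} and $1\leq4^{|\beta|+|\beta'|}2^{-d}$. Thus
\[
|h_{\beta\beta'}|\leq C^{1+|\beta|+|\beta'|}\,2^{-d}\qquad\text{for all }\beta,\beta' .
\]

\medskip\noindent\textbf{Step 3.} Lemma \ref{inv} now gives $|\ip{y^{\alpha'}}{Gy^\alpha}|\leq C^{1+|\alpha|+|\alpha'|}2^{-d}$ for all $\alpha,\alpha'$. Extending $G$ and the pairing complex linearly and summing the exponential series, we obtain
\[
|\ip{e^{i\xi'\cdot y}}{Ge^{i\xi\cdot y}}|\leq C2^{-d}e^{C(|\xi|+|\xi'|)}.
\]
For small $c_1$ the claim follows by Fourier inversion, since $\|\widehat F\|_{L^1}\leq Ck^{n/2}\|F\|_{L^2}$, and likewise for $F'$.
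\end{proof}

\begin{Lem}\label{approx}
Let $\Psi$ be admissible with $\|\Psi\|_{B(L^2,L^2)}\leq M$ and $\|G_\Psi\|\leq M$. For every $\nu\geq1$ and $u\in\tH^s(\Omega')$ with $\|u\|_{H^s}\leq1$ there is $F\in L^2$ such that
\[
\spt\widehat F\subset B_\nu,\qquad\|F\|_{L^2}\leq C\nu^s,\qquad\|G_\Psi F-u\|_{L^2}\leq C\nu^{-s}.
\]
\end{Lem}

\begin{proof}
Let $J$ be the Fourier multiplier with symbol $\varphi(\xi/\nu)$, where $\varphi\in C_c^\infty(B_1)$ is even and equals $1$ near $0$. Then $I-J$ has norm $O(\nu^{-s})$ from $H^s$ to $L^2$ and from $L^2$ to $H^{-s}$. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\overline{\Omega'}$. Outside a fixed ball about $0$, the kernel of $J$ and its derivatives have $L^1$ norms which decrease rapidly in $\nu$. Hence $\|(1-\chi)Ju\|_{H^s}\leq C\nu^{-s}$.

Set $u'=\chi Ju\in C_c^\infty(\Omega)$ and $F=J(\fl u+\Psi u')$. Then $\|u'-u\|_{L^2}\leq C\nu^{-s}$ and $\|F\|_{L^2}\leq C\nu^s$. Moreover
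\[
L_\Psi u'-F=(I-J)\Psi u'-\fl\big((1-\chi)Ju\big)
\]
has $H^{-s}$ norm at most $C\nu^{-s}$. Applying $G_\Psi$ gives $\|u'-G_\Psi F\|_{H^s}\leq C\nu^{-s}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Both uniqueness statements use the data through the following lemma.

\begin{Lem}\label{transfer}
Let $\Psi_1,\Psi_2$ be admissible with decay function $\mu$, and assume \eqref{data}.
\begin{enumerate}
\item[(a)] For $f\in C_c^\infty(W_1)$, the function $P_1f-P_2f\in\tH^s(\Omega)$ satisfies \eqref{small} on $W_2$ for some $a\geq0$. Under \eqref{sep} one can take $a=0$.
\item[(b)] Suppose that $F\in H^{-s}(\Omega)$ annihilates all the functions in (a), and let $w_j=G_j^*F$. Then $L_1^*w_1=L_2^*w_2$ in $W_1$, and $w_1-w_2$ satisfies \eqref{small} on $W_1$ with $a=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) By \eqref{data}, $\fl(P_1f-P_2f)=\Psi_2P_2f-\Psi_1P_1f$ in $W_2$. Both solutions are supported in $\overline\Omega\cup\spt f$. The points of $W_2(r+a)$ have distance greater than $r$ from this set if $a\geq\max_{\spt f}\dist(\cdot,\Omega)$, and also if $a=0$ and \eqref{sep} holds. Now use quasilocality.

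(b) For $f\in C_c^\infty(W_1)$, the number $\ip{L_j^*w_j}f=\ip F{G_jL_jf}=\ip F{f-P_jf}$ does not depend on $j$. This is the first claim. It gives $\fl(w_1-w_2)=\Psi_2^*w_2-\Psi_1^*w_1$ in $W_1$, and the second claim follows since $\spt w_j\subset\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{schur}, the stated equality of operators implies \eqref{data}. Conversely, assume \eqref{data}. Lemma \ref{transfer}(a) and Theorem \ref{ucp} give $P_1f=P_2f$ for all $f\in C_c^\infty(W_1)$. Thus Lemma \ref{transfer}(b) applies to every $F\in H^{-s}(\Omega)$, and Theorem \ref{ucp} gives $G_1^*F=G_2^*F$. Hence $A_1=A_2$.

Let $v\in\tH^s(\Omega)$, $f\in C_c^\infty(W_1)$ and $g\in C_c^\infty(W_2)$. Taking $F=A_1^*v$ in Lemma \ref{transfer}(b) gives $\ip{(\Psi_1-\Psi_2)f}v=0$. The adjoints satisfy the same hypotheses with $W_1$ and $W_2$ exchanged, so also $\ip{(\Psi_1-\Psi_2)v}g=0$. Since $P_1f=P_2f\in f+\tH^s(\Omega)$, we finally get
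\[
0=\ip{(\Lambda_1-\Lambda_2)f}g=\ip{(\Psi_1-\Psi_2)P_1f}g=\ip{(\Psi_1-\Psi_2)f}g .
\]
As $C_c^\infty(\Omega\cup W_j)=C_c^\infty(\Omega)+C_c^\infty(W_j)$, the theorem follows by density.
\end{proof}

\begin{Rem}\label{compare}
The hypothesis of \cite[Theorem 1.3]{C22} is that $c\,|\log\mu(r)|^{-\sigma(r)}\to0$ for $W=W_1,W_2$. By the Appendix of that paper, $c$ is independent of $r$ and $1/\sigma(r)$ is comparable to $|x_r||\log\rho_r|$, where $B_{\rho_r}(x_r)\subset W(r)$ is a ball of small radius. The hypothesis thus reads
\begin{equation}\label{covi}
\frac{\log|\log\mu(r)|}{|x_r|\,|\log\rho_r|}\to\infty\qquad\text{as }r\to\infty .
\end{equation}
Since $|x_r|\geq r-C$, it forces $\mu(r)=O(\exp(-e^{br}))$ for every $b>0$. Testing with a bump function in the ball gives $\tau_W(r)\geq c\rho_r^{n/2+t}|x_r|^{-n-2s}$, so $|\log\tau_W(r)|\leq C|x_r||\log\rho_r|$ for large $r$. Therefore \eqref{covi} implies \eqref{negl} with $a=0$, and Theorem \ref{T1} contains the theorem of \cite{C22}.
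\end{Rem}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\mu$ is negligible on $W$, so is $C\mu(\cdot-a)^\theta$. Hence (i) implies (ii) by Theorem \ref{T1}.

Suppose that (i) fails. Passing to adjoints if necessary, we may assume that $\mu$ is not negligible on $W_2$. Then there are $a$ and $N$ such that
\begin{equation}\label{fail}
\tau_{W_2}(r+a)\leq C\mu(r)^{1/N}\qquad\text{for large }r .
\end{equation}
This includes the case of bounded $W_2$, where the left-hand side vanishes.

\medskip\noindent\textbf{Step 1.} Let $U=\Omega\cup W_2$, and let $\pi$ be the orthogonal projection of $H^t$ onto $\tH^t(U)$. Choose $\chi\in C_c^\infty((-1,1)^n)$ whose translates $\chi_i=\chi(\cdot-i)$, $i\in\mathbb Z^n$, satisfy $\sum\chi_i^2=1$, and put
\[
\Pi v:=\sum_i\chi_i\,\pi(\chi_iv).
\]
The maps $v\mapsto(\chi_iv)_i$ and $(v_i)_i\mapsto\sum\chi_iv_i$ are bounded between $H^t$ and $\ell^2(H^t)$. This follows from the Leibniz rule for integer $t$ and by interpolation in general. So $\Pi$ is bounded on $H^t$. It is the identity on $\tH^t(U)$, and $\Pi v\in\tH^t(W_2(r))$ whenever $\dist(\spt v,\Omega)>r+2\sqrt n$.

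\medskip\noindent\textbf{Step 2.} Fix $0\neq\phi\in C_c^\infty(\Omega)$ and $\gamma>0$, and define
\[
\ip{\widetilde\Psi u}v:=\gamma\ip u\phi\ip{\fl\phi}v,\qquad\ip{\Psi u}v:=\gamma\ip u\phi\ip{\fl\phi}{\Pi v}.
\]
Apply Lemma \ref{gauge} to the zero perturbation with $K_1u=\gamma\ip u\phi\phi$ and $K_2=0$. It shows that $\widetilde\Psi$ is admissible and $\Lambda_{\widetilde\Psi}=\Lambda_0$. We have $\Psi u=\widetilde\Psi u$ in $U$ for every $u$. Hence $\Psi$ is admissible and $\Lambda_\Psi f|_{W_2}=\Lambda_0f|_{W_2}$ for all $f$. On the other hand $\ip{\Psi\phi}\phi>0$, so $A_\Psi\neq A_0$.

If $\dist(\spt u,\spt v)>r+a+2\sqrt n+\diam\Omega$ and $\ip u\phi\neq0$, then $\Pi v\in\tH^t(W_2(r+a))$. The upper bound in Proposition \ref{remez} and \eqref{fail} give $|\ip{\Psi u}v|\leq C\mu(r)^{1/N}\|u\|_{H^t}\|v\|_{H^t}$ for large $r$. Thus $\Psi\in\mathcal Q(\mu^{1/N})$. It has rank one and norm $O(\gamma)$.
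\end{proof}

\begin{proof}[Proof of Corollary \ref{rapid}]
Here $\tau_W(r)^2=\int_{W(r)}\langle x\rangle^{-2n-4s}dx$. A dyadic decomposition shows that $\tau_W$ is rapidly decreasing exactly when $\int_W|x|^Ndx<\infty$ for all $N$. If this happens for one of the $W_j$, apply Theorem \ref{T2} with $\mu=\tau_{W_j}$, which is not negligible on $W_j$. Otherwise there is $b$ such that each $\tau_{W_j}(r)$ exceeds $r^{-b}$ along a sequence $r\to\infty$. Then every rapidly decreasing $\mu$ is negligible on both sets, and Theorem \ref{T1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $H=\tH^s(\Omega)$, let $\mathcal P\subset H^{-s}(\Omega)$ be the space of polynomials of degree less than $m$, and let $V\subset H$ be its annihilator.

\medskip\noindent\textbf{Step 1.} We prove (i). Shifts and positive constant factors do not change $m(\mu)$, so we may assume that $\mu$ is a decay function of both perturbations. Lemmas \ref{transfer}(a) and \ref{cone} give $P_1f-P_2f\in V$ for all $f\in C_c^\infty(W_1)$. Hence Lemma \ref{transfer}(b) applies to every $F\in\mathcal P$, and Lemma \ref{cone} gives $(G_1^*-G_2^*)F\in V$. This is \eqref{moments}.

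\medskip\noindent\textbf{Step 2.} For (ii) we first find automorphisms $S,T$ of $H$ such that
\[
A=T^*A_1S,\qquad(S-I)H\subset V,\qquad(T-I)H\subset V .
\]
On the finite-dimensional space $E=A^{-1}\mathcal P$ consider the injective map $S_0=G_1A|_E$. By \eqref{moments}, $S_0e-e\in V$ for all $e\in E$. So $S_0$ maps $E\cap V$ injectively into $V$, and this restriction extends to an automorphism $S_V$ of $V$.

Since $V$ has finite codimension, we can write $E=(E\cap V)\oplus E_1$ and $H=V\oplus E_1\oplus E_2$ with $E_1,E_2$ finite-dimensional. Let $S$ equal $S_V$ on $V$, $S_0$ on $E_1$ and $I$ on $E_2$. Then $S$ is an automorphism on $V$ and induces the identity on $H/V$, so it is invertible. Also $S|_E=S_0$. Define $T$ by $T^*=AS^{-1}G_1$. For $p\in\mathcal P$ we have $SA^{-1}p=G_1p$, so $T^*p=p$. This means $(T-I)H\subset V$.

\medskip\noindent\textbf{Step 3.} Let $\pi:H^s\to H$ be the orthogonal projection, and let $\chi\in C_c^\infty(\R^n)$ equal $1$ near $\overline\Omega$. Apply Lemma \ref{gauge} with $K_1u=(S-I)\pi(\chi u)$ and $K_2u=(T-I)\pi(\chi u)$. We obtain an admissible $\Psi_2$ with $A_2=A$ and $\Lambda_2=\Lambda_1$.

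It remains to check the decay. Let $\dist(\spt u,\spt v)>r+\diam\spt\chi$. Then at least one of the two supports has distance greater than $r$ from $\spt\chi$, or else $\chi u=\chi v=0$. In the latter case $\ip{\Psi_2u}v=\ip{\Psi_1u}v$. If $\spt v$ is the distant one, then $K_2v=0$ and
\[
\ip{\Psi_2u}v=\ip{\Psi_1u}v+\ip{\Psi_1K_1u}v+\ip{\fl K_1u}v .
\]
Since $K_1u\in V$, \eqref{tail} and the decay of $\Psi_1$ bound this by
\[
C\big(\mu(r-a)+r^{-m-2s-n/2}\big)\|u\|_{H^s}\|v\|_{H^s}\leq C'\mu(r-a)\|u\|_{H^s}\|v\|_{H^s}
\]
for some $a$ and all large $r$. The last inequality uses the definition of $m$. The remaining case is symmetric, so $\Psi_2\in\mathcal Q(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $k=\kappa_\mu(\epsilon)$. All constants below are independent of $\epsilon$.

\medskip\noindent\textbf{Step 1.} We prove the upper bound. Since $\omega\leq2M$, we may assume $k\geq k_0$ and $\nu:=c_1k\geq1$. Let $u,v$ be in the unit ball of $\tH^s(\Omega')$. Apply Lemma \ref{approx} to $(\Psi_2,u)$ and to $(\Psi_1^*,v)$, obtaining $F$ and $F'$. By \eqref{resolvent} and Proposition \ref{lowfreq},
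\begin{align*}
|\ip{(\Psi_2-\Psi_1)u}v|&\leq|\ip{(\Psi_2-\Psi_1)G_2F}{G_1^*F'}|+C\nu^{-s}\\
&=|\ip{F'}{(G_1-G_2)F}|+C\nu^{-s}\leq Ce^{-ck}k^{2s}+Ck^{-s}\leq Ck^{-s}.
\end{align*}

\medskip\noindent\textbf{Step 2.} The lower bound does not use the shape of $W_1,W_2$, so after a translation we may assume $B_\rho\subset\Omega'$ with $\rho\leq1/12$. Fix a non-zero test function $\psi$ supported in $\{0<x_1<\rho/2,\ |x'|<\rho/2\}$, and let
\[
\phi(x):=a_k\sum_{i=0}^k(-1)^i\binom ki\psi\big((k+1)x_1-i\rho/2,\,x'\big)\in C_c^\infty(B_\rho),
\]
with $a_k$ chosen so that $\|\phi\|_{L^2}=1$. Being a $k$-th order difference, $\phi$ has vanishing moments of order less than $k$. The summands have disjoint supports, so $\|\partial^\alpha\phi\|_{L^2}=(k+1)^{\alpha_1}\|\partial^\alpha\psi\|_{L^2}/\|\psi\|_{L^2}$. Thus $\|(-\Delta)^{\sigma/2}\phi\|_{L^2}$ is comparable to $k^\sigma$ for each integer $\sigma\geq0$. By logarithmic convexity in $\sigma$, the same holds for each real $\sigma\geq0$. Together with \eqref{tail}, this shows that $g:=k^{-2s}\fl\phi$ satisfies
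\[
\|g\|_{L^2}\leq C,\qquad\ip g\phi\geq ck^{-s}\|\phi\|_{H^s},\qquad\|g\|_{L^2(|x|>r/4)}\leq Cr^{-k}\quad(r\geq2).
\]
Let $R=\max\{2,(2\epsilon)^{-1/k}\}$ and $g'=g\,1_{B_{R/4}}$. Then $\|g-g'\|_{L^2}\leq C\epsilon$ and $\ip{g'}\phi=\ip g\phi$. For $2\leq r<R$ we have $r^{-k}>2\epsilon$, so the definition of $k$ gives $r^{-k}\leq2\mu(r)$. Therefore
\begin{equation}\label{gtail}
\|g'\|_{L^2(|x|>r/4)}\leq C\mu(r)\qquad\text{for all }r\geq2 .
\end{equation}

\medskip\noindent\textbf{Step 3.} Define $\Psi u=\gamma\ip u\psi g'$ and $\widetilde\Psi u=\gamma\ip u\psi g$, where $\gamma>0$ is a small constant. By a Neumann series both are admissible and satisfy the first two bounds in \eqref{apriori}. For small $\gamma$, $\mu$ is a decay function of $\Psi$: use \eqref{gtail} for $r\geq2$, and $\|\Psi\|\leq C\gamma\leq\mu(2)$ for $r<2$.

Lemma \ref{gauge}, with $K_1u=\gamma k^{-2s}\ip u\psi\phi$ and $K_2=0$, gives $\Lambda_{\widetilde\Psi}=\Lambda_0$. Hence, by \eqref{schur} and \eqref{resolvent},
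\[
\|\Lambda_\Psi-\Lambda_0\|\leq C\|\Psi-\widetilde\Psi\|_{B(L^2,L^2)}\leq C\gamma\epsilon\leq\epsilon .
\]
The pair $(\Psi,0)$ is thus allowed in the definition of $\omega$, and
\[
\omega(\epsilon)\geq\frac{\ip{\Psi\psi}\phi}{\|\psi\|_{H^s}\|\phi\|_{H^s}}\geq ck^{-s}.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

Throughout this section $t=0$.

\medskip\noindent\textbf{Example 1: Weighted convolutions.} Let $\Psi u=k_1\,(k_2*u)$, with $k_1\in L^\infty$ and $k_2$ a Schwartz function. This family includes the motivating operators of \cite[Example 4]{C22}, which in general violate \eqref{covi}. By Young's inequality, $\Psi$ has the rapidly decreasing decay function $\|k_1\|_{L^\infty}\|k_2\|_{L^1(|x|>r)}$. If it is admissible, Corollary \ref{rapid} applies with any two open sets of infinite measure, which may coincide. With full data and $|\partial\Omega|=0$, Theorem \ref{T1} recovers $\Psi$ on all of $L^2(\R^n)$.

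\medskip\noindent\textbf{Example 2: Invisible symmetric perturbations with polynomial decay.} Let $m\in\mathbb N_0$, $0\neq\psi\in C_c^\infty(\Omega)$, $\phi=\partial_1^m\psi$, $g=\fl\phi$ and $\gamma>0$. Lemma \ref{gauge} with $K_1u=K_2u=\gamma\ip u\phi\phi$ shows that the operator $\Psi$ with kernel
\[
\gamma\,g(x)\phi(y)+\gamma\,\phi(x)g(y)+\gamma^2\ip g\phi\,\phi(x)\phi(y)
\]
is admissible and has $\Lambda_\Psi=\Lambda_0$, although $\ip{\Psi\phi}\phi>0$. By \eqref{tail} it has the decay function $C(1+r)^{-m-2s-n/2}$. Thus no polynomial rate gives uniqueness, even for full data and small self-adjoint perturbations with smooth kernels. Since polynomials are dense in $H^{-s}(\Omega)$, this example and Theorem \ref{T3}(i) show that, for sets which are conic at infinity, uniqueness holds in $\mathcal Q(\mu)$ if and only if $m(\mu)=\infty$.

\medskip\noindent\textbf{Example 3: The role of the separation condition.} Assume \eqref{covi}. If for some $b$ each $\tau_{W_j}(r)$ exceeds $\exp(-e^{br})$ along a sequence $r\to\infty$, then $\mu$ is negligible on both sets by Remark \ref{compare}. In this case \eqref{sep} can be dropped from \cite[Theorem 1.3]{C22}, as expected in \cite[Remark 6.2]{C22}. We show that for thinner sets it cannot. In particular, the shift $a$ in \eqref{negl} is needed.

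Let $\Omega=B_1$. Starting from a small $\rho_{10}<1/4$, define
\[
\mu_i=\exp(-\rho_i^{-i^2}),\qquad\rho_{i+1}=\mu_i^2,\qquad U_i=B_{\rho_i}(ie_1),\qquad W_1=W_2=W=\bigcup_{i\geq10}U_i .
\]
Let $\mu=\mu_i$ on $[i-3,i-2)$ and $\mu=\mu_{10}$ on $(0,7)$. For $r\in[i-3,i-2)$ we have $U_i\subset W(r)$. With these balls, \eqref{covi} holds for $\mu$ and its constant multiples.

Multiplication by $1_\Omega$ is an admissible perturbation. By \eqref{schur} and \eqref{kernel}, the form of $\Lambda_{1_\Omega}-\Lambda_0$ on $C_c^\infty(W)\times C_c^\infty(W)$ has a bounded symmetric kernel. Extend this kernel by zero, and let $Z$ be the resulting Hilbert--Schmidt operator on $L^2$. Then $\Psi=1_\Omega-Z$ is admissible, with $A_\Psi=A_{1_\Omega}\neq A_0$, and \eqref{schur} gives $\Lambda_\Psi f|_W=\Lambda_0f|_W$ for all $f\in C_c^\infty(W)$.

If $x,y\in W$ and $|x-y|>i-3$, one of the two points lies in $\bigcup_{l>i}U_l$, which has measure at most $C\mu_i^2$. The corresponding part of the kernel of $Z$ therefore has $L^2$ norm at most $C\mu_i$. So $\Psi$ has the decay function $C\mu$, and uniqueness fails.

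\end{document}
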